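\documentclass[12pt,reqno]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\psd}{p_{\mathrm{sd}}}

\title{Discontinuity of the planar random-cluster phase transition for $q>4$ via an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof that the phase transition of the random-cluster model on $\Z^2$ is discontinuous when $q>4$. This theorem is due to Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion, and a short proof was later found by Ray and Spinka. Here it is deduced from one inequality in a finite box: at the self-dual point, the expected number of loops around the origin is at most $\sqrt{q/(q-4)}$. The inequality comes from an explicit involution on oriented loop configurations.
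\end{abstract}

\section{Main results}

Let $p\in(0,1)$ and $q\ge1$, and let $\Lambda_n=\{-n,\dots,n\}^2$, with nearest-neighbour edge set $E_n$. The \emph{free random-cluster measure} on $\Lambda_n$ is given by
\[
\P^{\f}_{n,p,q}(\omega)\;\propto\; p^{|\omega|}(1-p)^{|E_n|-|\omega|}\,q^{k(\omega)},\qquad \omega\in\{0,1\}^{E_n}.
\]
Here $|\omega|$ is the number of open edges (those with $\omega_e=1$) and $k(\omega)$ is the number of clusters, isolated vertices included. The \emph{wired} measure is obtained by counting all clusters that meet the boundary of the box as one. We regard a configuration in $\Lambda_n$ as a configuration on $\Z^2$ in which all other edges are closed.

As $n\to\infty$, the two measures converge weakly to translation-invariant measures $\P^{\f}_{p,q}$ and $\P^{\w}_{p,q}$. Write $\theta^{\f}(p,q)$ and $\theta^{\w}(p,q)$ for the corresponding probabilities that the cluster of the origin is infinite. There is a critical point $p_c=p_c(q)$ such that both vanish for $p<p_c$ and both are positive for $p>p_c$. For these facts, see \cite[Chapters~4 and~5]{Gri}.

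Baxter \cite{Bax} predicted that the transition at $p_c$ is discontinuous exactly when $q>4$. Continuity for $1\le q\le4$ was proved in \cite{DST}, and discontinuity for large $q$ goes back to \cite{KS,LMMRS}. Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion \cite{DGHMT} settled all $q>4$ using the Bethe ansatz, and Ray and Spinka \cite{RS} then gave a probabilistic proof. The purpose of this note is to simplify the proof further.

\begin{thm}\label{thm:main}
For every $q>4$, the random-cluster model on $\Z^2$ satisfies $\theta^{\f}(p_c,q)=0$ and $\theta^{\w}(p_c,q)>0$.
\end{thm}

We work at the self-dual point $\psd=\sqrt q/(1+\sqrt q)$. The identity $p_c=\psd$, proved for all $q\ge1$ in \cite{BD}, is not assumed; for $q>4$ it comes out of the argument.

\bigskip

The proof uses the usual loop representation. Each edge $e$ of $\Z^2$ is crossed by an edge $e^*$ of the dual lattice, and the dual configuration is $\omega^*_{e^*}=1-\omega_e$. Around every $v\in\Z^2$ draw the diamond with corners $v\pm(\frac12,0)$ and $v\pm(0,\frac12)$. The sides of the diamonds are the edges of the \emph{medial lattice}. Four of them meet at the midpoint of each edge $e$, and there are two ways to divide these four into two pairs of perpendicular edges. We call these the two \emph{pairings}. Given $\omega$, choose the pairing that does not cross $e$ if $e$ is open, and the one that does not cross $e^*$ if $e$ is closed. Following the pairs and rounding the corners, we obtain disjoint simple curves, which separate the clusters of $\omega$ from those of $\omega^*$. The closed curves are the \emph{loops} of $\omega$. Let $N=N(\omega)$ be the number of loops that surround the origin.

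\begin{thm}\label{thm:loops}
For every $q>4$ and $n\ge1$,
\[
\E^{\f}_{n,\psd,q}[N]\le\sqrt{\frac{q}{q-4}}.
\]
\end{thm}

To prove this, we write $\sqrt q=e^\lambda+e^{-\lambda}$ with $\lambda>0$ and orient the loops independently, with weight $e^{\lambda}$ for anticlockwise and $e^{-\lambda}$ for clockwise. The total winding number around the origin then has mean $\E[N]\tanh\lambda$. Next we switch the pairing at every vertex where the arrows allow it. This leaves the total winding number unchanged, but it reverses the bias of all loops that avoid the boundary. At most one loop around the origin touches the boundary, so the mean is at most $1$.

Orienting the loops and counting their turns is the method of Baxter, Kelland and Wu \cite{BKW}, who used it to relate the model to the six-vertex model. The idea of playing the bias of the loops against the symmetry $\lambda\mapsto-\lambda$ of this relation is due to Ray and Spinka \cite{RS}, whose proof is the closest to ours (see \cite{ADW} for an adaptation to quantum spin chains). They couple the six-vertex model to two random-cluster models with modified weights for boundary clusters, following Glazman and Peled \cite{GP}. Assuming continuity, they use a stochastic comparison and uniqueness of the Gibbs measure to show that both models have the same limit. A contradiction is then obtained from the nested level sets of a height function on the whole plane.

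What is new here is to realise the symmetry as a bijection for the ordinary free measure in one box, and to take a first moment there. This dispenses with the six-vertex measure, the modified models and their comparison, the infinite-volume coupling and the level sets. It also gives an explicit bound. We note that D'Alimonte \cite{DA} recently combined the biased orientation with a reflection symmetry of the heights to compute $\theta^{\w}(p_c,q)$ exactly; that work takes Theorem~\ref{thm:main} as an input.

Section~\ref{sec:deduce} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:loops}, which is proved in Section~\ref{sec:switch}.

\section{Deducing Theorem~\ref{thm:main} from Theorem~\ref{thm:loops}}\label{sec:deduce}

We use two classical facts, both valid for every $q\ge1$.
\begin{enumerate}
\item[(a)] If $\omega$ has law $\P^{\f}_{\psd,q}$, then $\omega^*$ has law $\P^{\w}_{\psd,q}$ on the dual lattice \cite[Section~6.1]{Gri}.
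\item[(b)] $\theta^{\f}(\psd,q)=0$. This is Zhang's argument \cite[Theorem~6.17(a)]{Gri}.
\end{enumerate}

Fix $q>4$ and let $\omega$ have law $\P^{\f}_{\psd,q}$. The variable $N$ is the sum, over the countably many possible loops $\gamma$ around the origin, of the indicator that $\gamma$ is a loop of $\omega$. Each indicator depends on finitely many edges. Hence Fatou's lemma and Theorem~\ref{thm:loops} give
\[
\E^{\f}_{\psd,q}[N]\le\liminf_{n\to\infty}\E^{\f}_{n,\psd,q}[N]<\infty .
\]

Suppose that $\theta^{\w}(\psd,q)=0$. By (a), (b) and translation invariance, all clusters of $\omega$ and $\omega^*$ are almost surely finite. The outer boundary of the cluster of the origin is then a loop around the origin. Moreover, any loop $\gamma$ is surrounded by the primal or dual cluster that runs along its outer side, and the outer boundary of this finite cluster is another loop, which surrounds $\gamma$. Thus $N=\infty$ almost surely, a contradiction.

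Therefore $\theta^{\w}(\psd,q)>0$, which implies $p_c\le\psd$. By (b) we have $p_c\ge\psd$. So $p_c=\psd$, and both assertions of Theorem~\ref{thm:main} follow. \qed

\section{The switching map and proof of Theorem~\ref{thm:loops}}\label{sec:switch}

Fix $q>4$ and $n\ge1$, and write $\P$ and $\E$ for $\P^{\f}_{n,\psd,q}$ and its expectation. Define $\lambda>0$ by $e^\lambda+e^{-\lambda}=\sqrt q$, so that $\tanh\lambda=\sqrt{(q-4)/q}$.

\subsection{Oriented loops}

Let $M$ be the graph formed by the diamonds around the vertices of $\Lambda_n$. The midpoints of the edges in $E_n$ have degree four in $M$, and we call them \emph{internal vertices}. The midpoints of the edges leaving $\Lambda_n$ have degree two, and we call them \emph{boundary vertices}. A configuration $\omega\in\{0,1\}^{E_n}$ is the same thing as a choice of pairing at each internal vertex. From now on, ``loop'' means a loop in $M$; the other loops are single diamonds outside the box and do not contribute to $N$.

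Let $\ell(\omega)$ be the number of loops. By Euler's formula, a cluster with $a$ vertices and $b$ open edges has $b-a+2$ faces, and one loop runs along the cluster in each of them. Summing over clusters gives $\ell(\omega)=|\omega|-|\Lambda_n|+2k(\omega)$. Since $\psd/(1-\psd)=\sqrt q$,
\begin{equation}\label{eq:loopweight}
\P(\omega)\;\propto\;\sqrt q^{\,|\omega|+2k(\omega)}\;\propto\;(e^\lambda+e^{-\lambda})^{\ell(\omega)}.
\end{equation}

An \emph{oriented configuration} $L$ consists of a configuration $\omega$ and an orientation of each of its loops. Equivalently, it consists of a pairing at each internal vertex and an arrow on each edge of $M$, such that every pair, including the single pair at a boundary vertex, has one incoming and one outgoing arrow. Set $\xi_\gamma=1$ if the loop $\gamma$ is anticlockwise and $\xi_\gamma=-1$ otherwise, and put
\[
S(L)=\sum_{\gamma}\xi_\gamma,\qquad H(L)=\sum_{\gamma\text{ surrounds }0}\xi_\gamma,\qquad \nu(L)=\frac1Z\,e^{\lambda S(L)},
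\]
where $Z$ makes $\nu$ a probability measure on oriented configurations. By \eqref{eq:loopweight}, the law of $\omega$ under $\nu$ is $\P$. Given $\omega$, the signs $\xi_\gamma$ are independent with mean $\tanh\lambda$. Hence
\begin{equation}\label{eq:mean}
\E_\nu[H]=\E[N]\tanh\lambda .
\end{equation}

\subsection{The switching map}

A loop turns left or right by a right angle each time it visits a vertex. For a vertex $x$ of $M$, let $t_x(L)$ be the number of left turns minus the number of right turns made at $x$. The total turning of a simple closed curve is $2\pi$ if it is anticlockwise and $-2\pi$ if it is clockwise, so
\begin{equation}\label{eq:turning}
4S(L)=\sum_{x}t_x(L).
\end{equation}

An internal vertex $x$ has two incoming arrows, and there are two cases (Figure~\ref{fig:switch}).
\begin{itemize}
\item The incoming arrows are perpendicular. Then only one pairing is compatible with the arrows. One strand turns left and the other turns right, so $t_x=0$.
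\item The incoming arrows are collinear. Then both pairings are compatible with the arrows. In one of them both strands turn left and $t_x=2$. In the other both turn right and $t_x=-2$.
\end{itemize}
Let $\Phi L$ be the oriented configuration obtained from $L$ by keeping all the arrows and switching the pairing at every vertex of the second kind.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth]
\begin{scope}
\draw[->,thick,rounded corners=9pt] (-1,0)--(0,0)--(0,1);
\draw[->,thick,rounded corners=9pt] (0,-1)--(0,0)--(1,0);
\node at (0,-1.45) {$t_x=0$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[->,thick,rounded corners=9pt] (-1,0)--(0,0)--(0,1);
\draw[->,thick,rounded corners=9pt] (1,0)--(0,0)--(0,-1);
\node at (0,-1.45) {$t_x=2$};
\end{scope}
\draw[<->] (6,0)--(7,0) node[midway,above] {$\Phi$};
\begin{scope}[xshift=8.5cm]
\draw[->,thick,rounded corners=9pt] (-1,0)--(0,0)--(0,-1);
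\draw[->,thick,rounded corners=9pt] (1,0)--(0,0)--(0,1);
\node at (0,-1.45) {$t_x=-2$};
\end{scope}
\end{tikzpicture}
\caption{The possible states of an internal vertex, up to rotation. The map $\Phi$ fixes the first and exchanges the other two. No arrow changes.}\label{fig:switch}
\end{figure}

\begin{proposition}\label{prop:switch}
The map $\Phi$ is an involution, and for every oriented configuration $L$,
\[
H(\Phi L)=H(L),\qquad S(\Phi L)=B(L)-S(L),\qquad\text{where } B(L)=\frac12\sum_{x\text{ boundary}}t_x(L).
\]
\end{proposition}

\begin{proof}
The set of switched vertices is determined by the arrows, which $\Phi$ preserves, so $\Phi$ is an involution. The quantity $H$ is the sum of the winding numbers of all loops about the origin. Thus $2\pi H$ is the sum, over all arrows, of the signed angle that the arrow subtends at the origin, and this is preserved by $\Phi$. Finally, $t_x(\Phi L)=-t_x(L)$ at internal vertices and $t_x(\Phi L)=t_x(L)$ at boundary vertices. Adding \eqref{eq:turning} for $L$ and for $\Phi L$ gives $4S(L)+4S(\Phi L)=4B(L)$.
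\end{proof}

\subsection{Proof of Theorem~\ref{thm:loops}}

Let $\nu'$ be the image of $\nu$ under $\Phi$. By Proposition~\ref{prop:switch}, $H$ has the same law under $\nu$ and $\nu'$, and
\[
\nu'(L)=\nu(\Phi L)=\frac1Z\,e^{\lambda B(L)}\prod_\gamma e^{-\lambda\xi_\gamma}.
\]

Call a loop a \emph{boundary loop} if it visits a boundary vertex. A boundary vertex is joined to infinity by a ray that meets $M$ nowhere else, so a boundary loop is not surrounded by any other loop. Since the loops around the origin are nested, at most one of them is a boundary loop. Boundary loops therefore contribute at most $1$ to $H$.

Now, under $\nu'$, condition on $\omega$ and on the orientations of the boundary loops. This determines $B$, so the signs of the remaining loops are independent, each with mean $-\tanh\lambda<0$. Their contribution to $H$ thus has non-positive mean, and $\E_{\nu'}[H]\le1$. Together with \eqref{eq:mean}, this gives
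\[
\E[N]\tanh\lambda=\E_\nu[H]=\E_{\nu'}[H]\le1 ,
\]
which is the claimed bound. \qed

\begin{remark}
The same two measures show that $N$ has an exponential tail, uniformly in $n$. Under $\nu$, given $\omega$, each $e^{2\lambda\xi_\gamma}$ has mean $\cosh(3\lambda)/\cosh\lambda=q-3$. Under $\nu'$, with the conditioning above, it has mean $1$ for every loop that is not a boundary loop. Hence
\[
\E\big[(q-3)^N\big]=\E_\nu\big[e^{2\lambda H}\big]=\E_{\nu'}\big[e^{2\lambda H}\big]\le e^{2\lambda}<q-2 .
\]
\end{remark}

\end{document}
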